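\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\def\R{\mathbb R}\def\E{\mathbb E}\def\mK{\mathbb K}
\def\bP{\mathbf P}\def\bQ{\mathbf Q}\def\bR{\mathbf R}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\cG{\mathcal G}\def\cH{\mathcal H}\def\cK{\mathcal K}\def\cR{\mathcal R}
\def\cX{\mathcal X}\def\fd{\mathfrak d}
\def\dif{\mathrm d}\def\e{\mathrm e}\def\eps{\varepsilon}\def\var{\mathrm{var}}
\allowdisplaybreaks

\begin{document}

\title[Sharp propagation of chaos for kinetic McKean--Vlasov SDEs]{Sharp Propagation of Chaos and Optimal Berry--Esseen Bounds for Kinetic McKean--Vlasov SDEs with Singular Interaction Kernels}
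\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ kinetic particles in mean-field interaction through a kernel whose square lies in the kinetic Kato class. On any finite time interval, the path-space relative entropy of $k$ particles with respect to the mean-field limit is $O(k^2/N^2)$, provided that this holds initially. This improves the rate $k/N$ of Hao, Zhang and Zhao under a weaker assumption. For i.i.d.\ initial data we prove three further results. A matching lower bound holds for every spatially non-constant kernel and all $2\le k\le N$. The relative density of $k$ paths is within $O(k/N)$ of $1$ in every $L^p$, $p<\infty$, for $k$ up to a multiple of $N$. Finally, bounded measurable path functionals satisfy a multivariate Berry--Esseen bound of the optimal order $N^{-1/2}$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and main contributions}
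Propagation of chaos means that a few particles of a large mean-field system behave almost like independent copies of a nonlinear process. This paper determines the size of the error for the kinetic McKean--Vlasov SDE
\begin{equation}\label{MV}
\dif X_t=V_t\dif t,\qquad \dif V_t=b(t,Z_t)\dif t+(K*\mu)(t,Z_t)\dif t+\sqrt2\,\dif W_t
\end{equation}
with singular $b$ and $K$. Here $Z_t=(X_t,V_t)\in\R^{2d}$ has law $\mu_t$, and $(K*\mu)(t,z)=\int K(t,z-z')\mu_t(\dif z')$. The corresponding particles $Z^i=(X^i,V^i)$, $1\le i\le N$, solve
\begin{equation}\label{IPS}
\dif X^i_t=V^i_t\dif t,\qquad \dif V^i_t=b(t,Z^i_t)\dif t+\frac1N\sum_{j=1}^NK(t,Z^i_t-Z^j_t)\dif t+\sqrt2\,\dif B^i_t,
\end{equation}
where $W,B^1,\dots,B^N$ are independent Brownian motions and $K(t,0)=0$ by convention.

Our starting point is the work of Hao, Zhang and Zhao \cite{HZZ}. For kernels with $|K|\in\mK_1$ and $|K|^2\in\mK_0$, where $\mK_\beta$ are the kinetic Kato classes, they bound the relative entropy of $k$ paths by $Ck/N$. If $b=0$ and $K$ and $\mu_0$ have additional Besov regularity, they also obtain a Berry--Esseen bound of order $N^{-1/6}$ for smooth observables. We make three contributions, all of which require of $K$ only that $|K|^2\in\mK_0$.
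\begin{enumerate}[(i)]
\item \emph{The exact entropy rate.} We replace $k/N$ by $k^2/N^2$, and we show that no non-trivial kernel admits a better rate.
\item \emph{Sharp chaos in $L^p$.} The rate $k^2/N^2$ holds in the R\'enyi divergence of every finite order, for $k$ up to a multiple of $N$.
\item \emph{The optimal Berry--Esseen rate.} We replace $N^{-1/6}$ by $N^{-1/2}$, uniformly over convex sets, for every initial law and all bounded measurable path functionals.
\end{enumerate}

The rate $k^2/N^2$ was discovered by Lacker \cite{La}, who showed by a Gaussian example that it cannot be improved in general. His entropy hierarchy relies on a transport inequality at each fixed time. This inequality holds for bounded or Lipschitz kernels, but it fails for power-law singularities. Sharp rates for the time marginals of singular first-order systems on the torus were obtained by Han \cite{Han}, for divergence-free $L^p$ kernels and a restricted class of initial laws, and by Wang \cite{Wa}, for $W^{-1,\infty}$ kernels at high temperature or for short times. For general $L^p(\R^d)$ kernels in the first-order case, see \cite{To,HRZ} for qualitative results and \cite{CRT} for slower rates that are uniform in time.

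Stronger divergences have been studied mostly for non-singular interactions. Hess-Childs and Rowan \cite{HR} obtain the sharp $\chi^2$ rate for time marginals when the kernel is bounded. Zhang \cite{Zh} obtains R\'enyi bounds of order $k^3/N^2$, up to logarithms, for stationary laws with smooth weak interactions. To our knowledge, (ii) is new even for bounded kernels. Scalar Berry--Esseen bounds of order $N^{-1/2}$ are known for smooth interactions; see \cite{Du} and the discussion in \cite{HZZ}. Forces more singular than ours can be treated at the level of time marginals, under assumptions on the structure of the force or on the limiting density; see \cite{BJS,DJ,KJ,FW,JW}. Our results do not cover those forces.

\subsection{Main results}
Fix $T>0$ and an arbitrary initial law $\mu_0$ on $\R^{2d}$. The classes $\mK_\beta$ are recalled in Definition \ref{def:Kato}.

\begin{assumption}\label{ass}
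The maps $b=b_0+b_1$ and $K$ from $[0,T]\times\R^{2d}$ to $\R^d$ are Borel, and $|b_1|^2,|K|^2\in\mK_0$. The map $b_0$ is Lipschitz in $z$ uniformly in $t$, and $b_0(\cdot,0)$ is bounded.
\end{assumption}

Compared with \cite[Assumption 1.1]{HZZ}, the condition $|b_1|,|K|\in\mK_1$ has been dropped. By a solution of \eqref{MV} or \eqref{IPS} we mean a weak solution along which the drift minus $b_0$ is a.s.\ square integrable in time. Both equations are well posed in this class (Section \ref{sec:Kato}). Under the hypotheses of \cite{HZZ}, these are the solutions considered there.

Let $\cC=C([0,T];\R^{2d})$. Denote by $\bP$ the law on $\cC$ of the solution of \eqref{MV}, and by $\bP^N$ the law on $\cC^N$ of the solution of \eqref{IPS} with initial law $\mu_0^{N,N}$. The marginals of $\bP^N$ and $\mu_0^{N,N}$ on the first $k$ particles are $\bP^{N,k}$ and $\mu_0^{N,k}$. Relative entropy is denoted by $\cH$.

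\begin{theorem}\label{thm:ent}
Let Assumption \ref{ass} hold. For every $q\ge1$ there is a constant $C_q$ such that, for all $1\le k\le N$ and every exchangeable $\mu_0^{N,N}$,
\begin{equation}\label{eq:ent}
\cH(\bP^{N,k}|\bP^{\otimes k})\le C_q\left(\frac{k^2}{N^2}+\max_{k\le l\le N}\Big(\frac kl\Big)^q\cH(\mu_0^{N,l}|\mu_0^{\otimes l})\right).
\end{equation}
In particular, if $\cH(\mu_0^{N,l}|\mu_0^{\otimes l})\le C_0l^2/N^2$ for all $l$, then
\[
\cH(\bP^{N,k}|\bP^{\otimes k})\le C_2(1+C_0)\frac{k^2}{N^2}.
\]
\end{theorem}

Exchangeability implies $\cH(\mu_0^{N,l}|\mu_0^{\otimes l})\le\frac{2l}N\cH(\mu_0^{N,N}|\mu_0^{\otimes N})$. Hence the case $q=1$ already contains \cite[Theorem 1.5]{HZZ}.

Call $K$ \emph{trivial} if, for a.e.\ $t\in[0,T]$, the function $K(t,\cdot)$ is Lebesgue-a.e.\ constant.

\begin{theorem}\label{thm:Lp}
Let Assumption \ref{ass} hold and let $\mu_0^{N,N}=\mu_0^{\otimes N}$.
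\begin{enumerate}[(i)]
\item There is $c_0\in(0,1]$ such that, for every $p\in[2,\infty)$ and some constant $C_p$,
\begin{equation}\label{eq:Lp}
\left\|\frac{\dif\bP^{N,k}}{\dif\bP^{\otimes k}}-1\right\|_{L^p(\bP^{\otimes k})}\le C_p\frac kN\qquad\text{whenever }1\le k\le\frac{c_0N}{p^2}.
\end{equation}
\item If $K$ is not trivial, there are $c,C,N_0>0$ such that, for $N\ge N_0$ and $2\le k\le N$,
\begin{equation}\label{eq:two}
c\,\frac{k^2}{N^2}\le\frac12\|\bP^{N,k}-\bP^{\otimes k}\|_\var^2\le\cH(\bP^{N,k}|\bP^{\otimes k})\le C\frac{k^2}{N^2}.
\end{equation}
\end{enumerate}
\end{theorem}

For $x\ge0$ one has $x^p\le1+p(x-1)+C_p(|x-1|^2+|x-1|^p)$. Thus \eqref{eq:Lp} bounds the R\'enyi divergence of order $p$ by $C_pk^2/N^2$. The hypothesis in (ii) is necessary: for a trivial kernel the particles are independent and the entropy is $O(k/N^2)$.

We outline the proofs. It was observed in \cite{HZZ} that the interaction along a trajectory is subgaussian as an element of $L^2([s,t];\R^d)$, with a small constant when $t-s$ is small. To use this in Lacker's hierarchy, we condition on the first $k$ paths up to the \emph{end} of the interval. The result is an implicit inequality in discrete time, which we solve by a maximum principle in $k$. For Theorem \ref{thm:Lp} we decouple $k$ particles from the others by a partial Girsanov transform, a device due to Jabir, Talay and Toma\v sevi\'c \cite{JTT}. We center this transform at the mean-field drift. Its density is then $1+M+O(k/N)$ for a martingale $M$ of size $\sqrt{k/N}$, and averaging over the other particles reduces $M$ to size $k/N$.

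\begin{remark}\rm
The following kernels are covered.
\begin{enumerate}[(i)]
\item All $K\in L^{p_t}_tL^{p_v}_vL^{p_x}_x$ with $p_t,p_v,p_x\ge2$ and $\frac2{p_t}+\frac{3d}{p_x}+\frac d{p_v}<1$, as in \cite{HZZ}.
\item Some borderline kernels outside $\mK_1$. One may take any $K\in L^2_tL^\infty_z$, or
\[
|K(z)|=|x|^{-1/3}\,\big|\log|x|\big|^{-\alpha}\mathbf 1_{\{0<|x|<1/2\}},\qquad \alpha>\tfrac12 .
\]
For this kernel the time integrand in Definition \ref{def:Kato} is of order $r^{-1}|\log r|^{-2\alpha}$ for $|K|^2$ and $\beta=0$, and of order $r^{-1}|\log r|^{-\alpha}$ for $|K|$ and $\beta=1$. So $|K|\notin\mK_1$ when $\alpha\le1$.
\item If $b$ and $K$ do not depend on $x$, the velocities form a first-order system on $\R^d$. We obtain the rate $k^2/N^2$ for every $K\in L^p(\R^d)$ with $p>d$ and $p\ge2$, with no smallness or divergence condition.
\end{enumerate}
\end{remark}

The same decoupling, with $k=1$, controls the fluctuations. Set
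\begin{equation}\label{eq:h}
h_t(z,z')=\tfrac1{\sqrt2}\big(K(t,z-z')-(K*\mu)(t,z)\big).
\end{equation}
For independent $Z,Z'$ of law $\bP$, with $W$ driving $Z$, define
\begin{equation}\label{eq:A}
\Xi(Z,Z')=\int_0^Th_t(Z_t,Z'_t)\cdot\dif W_t,\qquad \cA f(\omega)=\int_\cC\Xi(\omega,\omega')f(\omega')\bP(\dif\omega').
\end{equation}
By Lemma \ref{lem:A}, $I-\cA$ is invertible on the space $L^2_0(\bP)$ of centered square-integrable functions.

\begin{theorem}\label{thm:BE}
Let Assumption \ref{ass} hold and let $\mu_0^{N,N}=\mu_0^{\otimes N}$. Let $\varphi=(\varphi_1,\dots,\varphi_m):\cC\to\R^m$ be bounded and measurable with $\int\varphi\,\dif\bP=0$. Let $\gamma_\Sigma$ be the centered Gaussian law with covariance
\[
\Sigma_{ab}=\big\langle(I-\cA^*)^{-1}\varphi_a,(I-\cA^*)^{-1}\varphi_b\big\rangle_{L^2(\bP)}.
\]
There is a constant $C$ such that, for all $N$ and all convex Borel sets $B\subset\R^m$,
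\begin{equation}\label{eq:BE}
\left|\bP^N\Big(\frac1{\sqrt N}\sum_{i=1}^N\varphi(Z^i)\in B\Big)-\gamma_\Sigma(B)\right|\le\frac C{\sqrt N}.
\end{equation}
\end{theorem}

The form of $\Sigma$ is the one found for regular interactions by Sznitman \cite{Sz} and by Shiga and Tanaka \cite{ST}. Taking $\varphi_a(\omega)=\phi_a(\omega_t)-\mu_t(\phi_a)$ and letting $B$ be an orthant improves the rate $N^{-1/6}$ of \cite[Theorem 4.12]{HZZ}. We do not address the functional limit theorem of that paper. The order $N^{-1/2}$ is optimal for every $K$. Indeed, if $\varphi$ is a non-constant centered indicator, then $\Sigma>0$, while the normalized sum takes values in a lattice of mesh $N^{-1/2}$.

\subsection{Structure and roadmap}
Section \ref{sec:pre} contains the subgaussian, Khasminskii and entropy estimates. Theorems \ref{thm:ent} and \ref{thm:Lp} are proved in Section \ref{sec:chaos}. Theorem \ref{thm:BE} is proved in Section \ref{sec:BE} by Stein's method.

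\subsection*{Notation and conventions}
\begin{itemize}
\item $Z^1,\dots,Z^N$ are the coordinates on $\cC^N$, and $\cF^k_t=\sigma(Z^i_r:i\le k,\ r\le t)$, augmented when needed. We write $\bQ=\bP^{\otimes N}$ and $\E^N=\E_{\bP^N}$.
\item $|u|_{s,t}$ is the norm of $L^2([s,t];\R^d)$, and $(u,u')$ is the inner product of $L^2([0,T];\R^d)$.
\item For paths $\omega,\omega'$, the function $t\mapsto h_t(\omega_t,\omega'_t)$ is denoted by $h(\omega,\omega')$, and $h^{ij}=h(Z^i,Z^j)$. We set $K*\mu=0$ where the integral does not converge absolutely.
\item $\cE(M)=\exp(M-\frac12\langle M\rangle)$. Total variation is normalized so that Pinsker's inequality reads $\|\nu-\pi\|_\var^2\le2\cH(\nu|\pi)$.
\item $A\lesssim B$ means $A\le CB$. Constants may depend on $d,T,b,K$ and on the exponents $p,q$, but never on $k$ or $N$. They depend on $\mu_0$ only in Theorems \ref{thm:Lp}(ii) and \ref{thm:BE}. In the latter they also depend on $\varphi$.
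\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{Hilbert-space subgaussian estimates}
For a random variable $\xi$ on a probability space $(\Omega,\pi)$ with values in a separable Hilbert space, put
\[
\|\xi\|_\psi=\|\xi\|_{\psi(\pi)}=\sup_{p\ge2}p^{-1/2}\|\xi\|_{L^p(\pi)}.
\]
Minkowski's inequality in $L^{p/2}$ gives, without any independence,
\begin{equation}\label{eq:Mink}
\Big\|\Big(\sum_j|\xi_j|^2\Big)^{1/2}\Big\|_\psi^2\le\sum_j\|\xi_j\|_\psi^2.
\end{equation}
The next facts are standard. Part (ii) corresponds to \cite[Lemma 2.17]{HZZ}.

\begin{lemma}\label{lem:sub}
Let $\xi,\xi_1,\dots,\xi_n$ have $\psi$-norm at most $a$. The following hold with a universal constant $C$.
\begin{enumerate}[(i)]
\item $\E\exp(|\xi|^2/(4\e a^2))\le2$.
\item If the $\xi_j$ are independent and centered, then $\|\sum_j\xi_j\|_\psi\le Ca\sqrt n$.
\item If $\cH(\nu|\pi)<\infty$, then $\E_\nu|\xi|^2\le Ca^2(1+\cH(\nu|\pi))$. If also $\E_\pi\xi=0$, then $|\E_\nu\xi|^2\le Ca^2\cH(\nu|\pi)$.
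\end{enumerate}
\end{lemma}

\begin{proof}
Let $G,G_j$ be independent standard Gaussian variables. For integers $l\ge1$,
\begin{equation}\label{eq:mom}
\E|\xi|^{2l}\le(2la^2)^l\le(2\e a^2)^l\,l!\le\E(a\sqrt{2\e}\,G)^{2l}.
\end{equation}
Summing the exponential series gives (i).

For (ii), let $\epsilon_j$ be independent random signs. Then
\[
4^{-l}\,\E\Big|\sum_j\xi_j\Big|^{2l}\le\E\Big|\sum_j\epsilon_j\xi_j\Big|^{2l}\le\E\Big(\sum_j\epsilon_j|\xi_j|\Big)^{2l}\le\E\Big(a\sqrt{2\e}\sum_jG_j\Big)^{2l}.
\]
The first step is symmetrization. The second follows on expanding the power, because products of signs have non-negative mean and $\langle\xi_i,\xi_j\rangle\le|\xi_i||\xi_j|$ in absolute value. The third follows on expanding again and using \eqref{eq:mom}.

For (iii) we use $\E_\nu F\le\cH(\nu|\pi)+\log\E_\pi\e^F$. The first claim follows from (i). If $\xi$ is centered and $u$ is a unit vector, symmetrization and \eqref{eq:mom} give
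\[
\E_\pi\e^{\lambda\langle u,\xi\rangle}\le\E_\pi\cosh(2\lambda|\xi|)\le\exp(4\e a^2\lambda^2).
\]
Hence $\lambda\langle u,\E_\nu\xi\rangle\le\cH(\nu|\pi)+4\e a^2\lambda^2$. Optimize over $\lambda$ and $u$.
\end{proof}

\subsection{Kato's class and kinetic SDEs}\label{sec:Kato}
For $\lambda>0$ let
\[
\Gamma_\lambda(r,x,v)=r^{-2d}\exp\big(-\lambda(|x|^2/r^3+|v|^2/r)\big).
\]

\begin{definition}\label{def:Kato}
For $\beta\ge0$ and a Borel function $f$ on $[0,T]\times\R^{2d}$, extended by zero in time, let
\[
\cK^{(\beta)}_\lambda(f;\delta)=\sup_{s\ge0}\int_0^\delta r^{-\beta/2}\sup_{z}\int_{\R^{2d}}\Gamma_\lambda(r,z')|f(s+r,z+z')|\,\dif z'\dif r.
\]
We write $f\in\mK_\beta$ if $\cK^{(\beta)}_\lambda(f;\delta)\to0$ as $\delta\downarrow0$ for every $\lambda>0$.
\end{definition}

The definition in \cite{HZZ} uses an equivalent Gaussian kernel and also involves backward time shifts. The classes defined there are therefore contained in ours.

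Let $\bar\bP$ be the law of the strong solution of \eqref{MV} with $b_1=K=0$. By the two-sided Gaussian estimates of \cite{DM,CMPZ}, this process has a strictly positive transition density. For $0\le s<t\le T$ the density is at most $C\Gamma_{\lambda_0}(t-s,z'-\theta_{t,s}(z))$, where $\lambda_0>0$ and $\theta$ is the flow of the noiseless equation. Write $\cK=\cK^{(0)}_{\lambda_0}$. The upper bound and the Markov property give Khasminskii's estimate: for $f\ge0$, $n\ge1$ and any initial law,
\begin{equation}\label{eq:Kh}
\E_{\bar\bP}\Big[\Big(\int_s^tf(r,Z_r)\dif r\Big)^n\,\Big|\,Z_{[0,s]}\Big]\le n!\,\big(C\cK(f;t-s)\big)^n.
\end{equation}
Splitting $[0,T]$ into short intervals shows that $\int_0^Tf(r,Z_r)\dif r$ has all exponential moments when $f\in\mK_0$. The bounds depend on $f$ only through $\cK(f;\cdot)$.

We apply this to translates and averages of $K$. For every path $\omega$ and every flow $\nu$ of signed measures, the definition and Jensen's inequality give
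\begin{equation}\label{eq:shift}
\begin{aligned}
\cK\big((r,z)\mapsto|K(r,\pm(z-\omega_r))|^2;\delta\big)&=\cK(|K|^2;\delta),\\
\cK(|K*\nu|^2;\delta)&\le\cK(|K|^2;\delta)\sup_r\|\nu_r\|_\var^2.
\end{aligned}
\end{equation}
Also, for a continuous local martingale $M$ with $M_0=0$ and for $p\ge1$, the Cauchy--Schwarz inequality and $\E\,\cE(2pM)_T\le1$ give
\begin{equation}\label{eq:expM}
\E\,\cE(M)_T^p\le\big(\E\exp(2p^2\langle M\rangle_T)\big)^{1/2}.
\end{equation}

\emph{The nonlinear equation.} Fix a flow $\nu$ of probability measures. By Novikov's criterion and Girsanov's theorem, the equation with drift $b+K*\nu$ has a unique solution law $\bP^\nu$ in our class, and $\bP^\nu$ is equivalent to $\bar\bP$. By \eqref{eq:expM}, $\|\dif\bP^\nu/\dif\bar\bP\|_{L^2(\bar\bP)}\le C$ uniformly in $\nu$ and $\mu_0$. If $\nu=\nu'$ on $[0,s]$, then \eqref{eq:Kh}, \eqref{eq:shift} and the Cauchy--Schwarz inequality give
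\[
\cH(\bP^\nu_{[0,t]}|\bP^{\nu'}_{[0,t]})=\frac14\E_{\bP^\nu}\!\int_s^t|K*(\nu-\nu')|^2(r,Z_r)\dif r\le C\cK(|K|^2;t-s)\sup_{r\le t}\|\nu_r-\nu'_r\|_\var^2.
\]
By Pinsker's inequality, the map sending $\nu$ to the marginal flow of $\bP^\nu$ is a contraction on successive intervals of a fixed length. Thus \eqref{MV} is well posed. This is the argument of \cite[Section 3.1]{HZZ}. Since $\bP$ is equivalent to $\bar\bP$, the law $\mu_t$ is equivalent to Lebesgue measure for $t>0$.

\emph{The particle system.} Take independent reference processes started from arbitrary points. Conditioning on $Z^j$ and using \eqref{eq:shift}, we see that $\int_0^T|K(t,Z^i_t-Z^j_t)|^2\dif t$ has all exponential moments, uniformly in the starting points. So \eqref{IPS} is well posed by Girsanov's theorem, and $\bP^N$ is exchangeable whenever $\mu_0^{N,N}$ is. On $\cC^N$ define
\[
W^i_t=\frac1{\sqrt2}\Big(V^i_t-V^i_0-\int_0^t(b+K*\mu)(r,Z^i_r)\dif r\Big),\qquad\Delta^i=\frac1N\sum_{j=1}^Nh^{ij}.
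\]
The $W^i$ are independent Brownian motions under $\bQ$, and the $W^i-\int\Delta^i\dif t$ are independent Brownian motions under $\bP^N$. If $\mu_0^{N,N}\ll\mu_0^{\otimes N}$, let $\rho^k_t$ be the density of $\bP^N$ with respect to $\bQ$ on $\cF^k_t$. Then
\begin{equation}\label{eq:rho}
\rho^N_t=\rho^N_0\,\cE\Big(\sum_{i=1}^N\int\Delta^i\cdot\dif W^i\Big)_t.
\end{equation}
For fixed $N$, \eqref{eq:expM} and the Cauchy--Schwarz inequality show that each $|h^{ij}|^2_{0,T}$ has all exponential moments under both $\bQ$ and $\bP^N$. We use this only to know that various quantities are finite.

All estimates that are uniform in $N$ come from the following lemma, which is in essence contained in the proof of \cite[Lemma 3.1]{HZZ}.

\begin{lemma}\label{lem:h}
There is a non-decreasing function $\kappa:(0,T]\to(0,\infty)$, independent of $\mu_0$ and with $\kappa(0+)=0$, such that for all $\omega\in\cC$ and $s<t$,
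\begin{equation}\label{eq:hpsi}
\E_\bP h(\omega,Z)=0,\qquad\big\||h(\omega,Z)|_{s,t}\big\|_{\psi(\bP)}^2+\big\||h(Z,Z)|_{s,t}\big\|_{\psi(\bP)}^2\le\kappa(t-s).
\end{equation}
Consequently, for every $i$ and every $J\subset\{1,\dots,N\}$,
\begin{equation}\label{eq:hsum}
\Big\|\,\Big|\sum_{j\in J}h^{ij}\Big|_{s,t}\Big\|_{\psi(\bQ)}^2\le C|J|\,\kappa(t-s).
\end{equation}
\end{lemma}

\begin{proof}
Let $f(r,z)$ be $|K(r,\omega_r-z)|^2$ or $|(K*\mu)(r,z)|^2$. By \eqref{eq:Kh} and \eqref{eq:shift}, the squared $\psi(\bar\bP)$-norm of $(\int_s^tf(r,Z_r)\dif r)^{1/2}$ is at most $C\cK(|K|^2;t-s)$. The same holds under $\bP$, because $\|F\|_{L^p(\bP)}\le C^{1/p}\|F\|_{L^{2p}(\bar\bP)}$. Now $\sqrt2h(\omega,Z)$ is $K(\cdot,\omega-Z)$ minus its mean, and $\sqrt2h(Z,Z)=-(K*\mu)(\cdot,Z)$. This proves \eqref{eq:hpsi} on short intervals, and \eqref{eq:Mink} extends it to all intervals.

For \eqref{eq:hsum}, condition on $Z^i$ and apply Lemma \ref{lem:sub}(ii) to the terms with $j\ne i$. The term $j=i$, if present, is added by the triangle inequality.
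\end{proof}

\subsection{Relative entropy}
Let $H^k_t$ be the relative entropy of $\bP^N$ with respect to $\bQ$ on $\cF^k_t$. Thus $H^k_0=\cH(\mu_0^{N,k}|\mu_0^{\otimes k})$ and $H^k_T=\cH(\bP^{N,k}|\bP^{\otimes k})$. The following identity is the starting point of \cite{La}.

\begin{lemma}\label{lem:H}
If $H^N_0<\infty$, then all $H^k_t$ are finite, and for $s\le t$,
\[
H^k_t-H^k_s=\frac12\sum_{i=1}^k\int_s^t\E^N\big|\E^N[\Delta^i_r|\cF^k_r]\big|^2\dif r.
\]
\end{lemma}

\begin{proof}
The martingale representation property holds for the strong solution law $\bar\bP^{\otimes k}$, and it is preserved by an equivalent change of measure. It therefore holds for $\bP^{\otimes k}$ with respect to $W^1,\dots,W^k$. By \eqref{eq:rho}, $\bP^{N,k}$ is equivalent to $\rho^k_0\bP^{\otimes k}$. Hence $\rho^k=\rho^k_0\,\cE(\sum_{i\le k}\int u^i\cdot\dif W^i)$ for some $\cF^k$-predictable processes $u^i$.

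Under $\bP^N$, the process $W^i-\int u^i\dif r$ is an $\cF^k$-Brownian motion by Girsanov's theorem. The process $W^i-\int\E^N[\Delta^i_r|\cF^k_r]\dif r$ is an $\cF^k$-martingale by the tower property. So $u^i_r=\E^N[\Delta^i_r|\cF^k_r]$ almost everywhere, and in particular $u^i$ is square integrable. Taking the $\bP^N$-expectation of $\log\rho^k_t$ gives the claim.
\end{proof}

\section{Proofs of Theorem \ref{thm:ent} and Theorem \ref{thm:Lp}}\label{sec:chaos}

\subsection{Proof of Theorem \ref{thm:ent}}
We may assume $H_0^N<\infty$, since otherwise the right-hand side of \eqref{eq:ent} is infinite. In the following hierarchy, every entropy on the right is taken at the final time $t$.

\begin{lemma}\label{lem:hier}
There is a universal constant $C_*$ such that, for $s<t$ and $1\le k\le N$,
\begin{equation}\label{eq:hier}
H^k_t-H^k_s\le C_*\kappa(t-s)\Big(\frac{k^2}{N^2}(1+H^k_t)+k(H^{k+1}_t-H^k_t)\Big),
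\end{equation}
where the last term is omitted when $k=N$.
\end{lemma}

\begin{proof}
By exchangeability,
\[
\E^N[\Delta^1_r|\cF^k_r]=\frac1N\sum_{j\le k}h^{1j}_r+\frac{N-k}N\,\E^N[h^{1,k+1}_r|\cF^k_r].
\]
Lemma \ref{lem:H} then gives
\begin{equation}\label{eq:split}
H^k_t-H^k_s\le\frac k{N^2}\E^N\Big|\sum_{j\le k}h^{1j}\Big|_{s,t}^2+k\int_s^t\E^N\big|\E^N[h^{1,k+1}_r|\cF^k_r]\big|^2\dif r.
\end{equation}
The variable in the first expectation is $\cF^k_t$-measurable. By \eqref{eq:hsum} and Lemma \ref{lem:sub}(iii), this expectation is at most $Ck\kappa(t-s)(1+H^k_t)$.

For $k<N$, let $\nu$ be the conditional law of $Z^{k+1}_{[0,t]}$ given $\cF^k_t$ under $\bP^N$. The chain rule for relative entropy gives
\[
\E^N\cH(\nu|\bP_{[0,t]})=H^{k+1}_t-H^k_t.
\]
By Jensen's inequality, replacing $\cF^k_r$ by $\cF^k_t$ can only increase the integral in \eqref{eq:split}. After this replacement the same measure $\nu$ serves for all $r\in[s,t]$. The integral is therefore at most
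\[
\E^N\Big|\int h(Z^1,\omega)\,\nu(\dif\omega)\Big|_{s,t}^2\le C\kappa(t-s)\,\E^N\cH(\nu|\bP_{[0,t]}).
\]
In the last step we froze $Z^1,\dots,Z^k$ and used \eqref{eq:hpsi} together with the second claim of Lemma \ref{lem:sub}(iii) in the Hilbert space $L^2([s,t];\R^d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ent}]
Define
\[
w_k=\frac{k^2}{N^2}+\max_{k\le l\le N}\Big(\frac kl\Big)^qH^l_0,\qquad\Theta_t=\max_{1\le k\le N}\frac{H^k_t}{w_k}.
\]
Then $\Theta_0\le1$ and $\Theta_t<\infty$. Since $w_k$ is non-increasing in $q$, it suffices to treat $q\ge2$. In that case $w_{k+1}\le(1+1/k)^qw_k$, and convexity of $x\mapsto(1+x)^q$ gives
\[
k(w_{k+1}-w_k)\le(2^q-1)w_k.
\]
Choose $\delta>0$ so that $\eps:=C_*\kappa(\delta)\le2^{-q-1}$. Let $0<t-s\le\delta$, and let $k$ attain the maximum that defines $\Theta_t$. If $k<N$, then
\[
k(H^{k+1}_t-H^k_t)\le k\,\Theta_t(w_{k+1}-w_k)\le(2^q-1)\Theta_tw_k.
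\]
Insert this in \eqref{eq:hier}, use $k^2/N^2\le\min(1,w_k)$, and divide by $w_k$. Whether $k<N$ or $k=N$, we obtain
\[
\Theta_t\le\Theta_s+\eps+2^q\eps\,\Theta_t.
\]
Hence $\Theta_t+1\le2(\Theta_s+1)$. Iterating gives $\Theta_T\le2^{\lceil T/\delta\rceil+1}$, which is \eqref{eq:ent}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Lp}(i)}
In the rest of the paper $\mu_0^{N,N}=\mu_0^{\otimes N}$. We first show that moment bounds pass from $\bQ$ to $\bP^N$, uniformly in $N$. For regular coefficients, a change of measure of this kind was obtained by Della Maestra and Hoffmann \cite{DH}; see also \cite{JZ}.

\begin{lemma}\label{lem:RH}
There is $\eta>0$, depending only on $T$ and $\kappa$, such that $\E_\bQ(\rho^N_T)^{1+\eta}\le2$ for all $N$.
\end{lemma}

\begin{proof}
For $s<t$ let $A=\sum_i|\Delta^i|_{s,t}^2$. By \eqref{eq:Mink} and \eqref{eq:hsum}, $\|A^{1/2}\|_{\psi(\bQ)}^2\le C\kappa(t-s)$. By Lemma \ref{lem:sub}(i), there is $\delta>0$ such that $\E_\bQ\e^{6A}\le2$ whenever $t-s\le\delta$. Fix such $s,t$, let $\eta\in(0,1]$, and put
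\[
\Lambda_t(\eta)=\E^N(\rho^N_t)^\eta=\E_\bQ(\rho^N_t)^{1+\eta}\in[1,\infty).
\]
We have $\rho^N_t=\rho^N_s\e^{L+A/2}$, where $L=\sum_i\int_s^t\Delta^i\cdot(\dif W^i-\Delta^i\dif r)$ is the increment of a $\bP^N$-martingale with quadratic variation $A$. Thus
\[
(\rho^N_t)^\eta=\big[(\rho^N_s)^{2\eta}\e^{2\eta L-2\eta^2A}\big]^{1/2}\big[\e^{(2\eta^2+\eta)A}\big]^{1/2}.
\]
The Cauchy--Schwarz inequality under $\bP^N$ gives $\Lambda_t(\eta)^2\le\Lambda_s(2\eta)\,\E_\bQ[\rho^N_t\e^{3\eta A}]$. By H\"older's inequality,
\[
\E_\bQ[\rho^N_t\e^{3\eta A}]\le\Lambda_t(\eta)^{\frac1{1+\eta}}\big(\E_\bQ\e^{3(1+\eta)A}\big)^{\frac\eta{1+\eta}}\le2^\eta\Lambda_t(\eta).
\]
Therefore $\Lambda_t(\eta)\le2^\eta\Lambda_s(2\eta)$. Iterate over $n=\lceil T/\delta\rceil$ intervals, starting from $\eta=2^{-n}$, and use $\Lambda_0\equiv1$.
\end{proof}

We now decouple the first $k$ particles, where $1\le k\le N/2$. Put $\Delta^{i,k}=0$ for $i\le k$ and $\Delta^{i,k}=\frac1N\sum_{j>k}h^{ij}$ for $i>k$. Define
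\[
\dif\bR^k=\cE\Big(\sum_{i>k}\int\Delta^{i,k}\cdot\dif W^i\Big)_T\,\dif\bQ.
\]
Under $\bR^k$ the paths $Z^1,\dots,Z^k$ are i.i.d.\ with law $\bP$ and are independent of the other paths. With $\vartheta=1-k/N$, the other paths form the system \eqref{IPS} with $N-k$ particles and coefficients $(b+(1-\vartheta)K*\mu,\ \vartheta K)$.

That system has the same nonlinear law $\bP$, and its centered kernel $\vartheta h$ satisfies \eqref{eq:hpsi} with the same $\kappa$. The constants in Theorem \ref{thm:ent} and Lemma \ref{lem:RH} depend on the coefficients only through $\kappa$, so both results apply uniformly in $\vartheta$. Theorem \ref{thm:ent} shows that the law $\pi$ of $Z^N$ under $\bR^k$ satisfies
\begin{equation}\label{eq:pi}
\cH(\pi|\bP)\lesssim N^{-2}.
\end{equation}
Lemma \ref{lem:RH} and H\"older's inequality give, with $r=1+1/\eta$ and $p\ge1$,
\begin{equation}\label{eq:transfer}
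\|F\|_{L^p(\bR^k)}\le2\|F\|_{L^{rp}(\bQ)},\qquad\|F\|_{\psi(\bR^k)}\le2\sqrt r\,\|F\|_{\psi(\bQ)}.
\end{equation}

The processes $\widetilde W^i=W^i-\int\Delta^{i,k}\dif t$ are independent Brownian motions under $\bR^k$. By \eqref{eq:rho}, $\dif\bP^N/\dif\bR^k=D_T$, where
\begin{equation}\label{eq:M}
D=\cE(M),\qquad M=\sum_{i=1}^N\int u^i\cdot\dif\widetilde W^i,\qquad
u^i=\begin{cases}\frac1N\sum_{j\le N}h^{ij},&i\le k,\\[2pt] \frac1N\sum_{j\le k}h^{ij},&i>k.\end{cases}
\end{equation}

\begin{lemma}\label{lem:cav}
There is $c_0\in(0,1]$ such that, for $p\ge2$ and $1\le k\le c_0N/p^2$,
\[
\|D_T-1\|_{L^{2p}(\bR^k)}\le C_p\sqrt{k/N},\qquad\|D_T-1-M_T\|_{L^p(\bR^k)}\le C_p\,k/N.
\]
\end{lemma}

\begin{proof}
All norms are taken under $\bR^k$. By \eqref{eq:Mink}, \eqref{eq:hsum} and \eqref{eq:transfer},
\[
\big\|\langle M\rangle_T^{1/2}\big\|_\psi^2\le C\Big(k\,\frac N{N^2}+(N-k)\frac k{N^2}\Big)\le2C\frac kN,
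\]
with $C$ independent of $p$. If $c_0$ is small, Lemma \ref{lem:sub}(i) gives $\E\exp(32p^2\langle M\rangle_T)\le2$. By \eqref{eq:expM} and Doob's inequality, $\|\sup_tD_t\|_{4p}\lesssim1$. Now apply the Burkholder--Davis--Gundy (BDG) inequality to $D-1=\int D\,\dif M$ and then to $D-1-M=\int(D-1)\dif M$:
\begin{align*}
\big\|\sup_t|D_t-1|\big\|_{2p}&\lesssim\big\|\sup_tD_t\big\|_{4p}\big\|\langle M\rangle_T^{1/2}\big\|_{4p}\lesssim\sqrt{k/N},\\
\|D_T-1-M_T\|_p&\lesssim\big\|\sup_t|D_t-1|\big\|_{2p}\big\|\langle M\rangle_T^{1/2}\big\|_{2p}\lesssim k/N.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lp}(i)]
Since $\bR^k=\bQ$ on $\cF^k_T$, we have $\rho^k_T=\E_{\bR^k}[D_T|\cF^k_T]$. By Lemma \ref{lem:cav}, it suffices to prove
\begin{equation}\label{eq:condM}
\big\|\E_{\bR^k}[M_T|\cF^k_T]\big\|_{L^p(\bR^k)}\lesssim k/N.
\end{equation}
By independence, $\widetilde W^i$ with $i>k$ remains a Brownian motion when $\cF^k_T$ is added to the filtration at time zero. The corresponding terms of $M_T$ thus have conditional mean zero. In the terms with $i\le k$ we integrate out $Z^{k+1},\dots,Z^N$ by the stochastic Fubini theorem. This gives
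\[
\E_{\bR^k}[M_T|\cF^k_T]=\sum_{i\le k}\int_0^T\bar u^i\cdot\dif W^i,\qquad
\bar u^i=\frac1N\sum_{j\le k}h^{ij}+\frac{N-k}N\int h(Z^i,\omega)\pi(\dif\omega).
\]
By Lemma \ref{lem:sub}(iii), \eqref{eq:hpsi} and \eqref{eq:pi}, the last integral has $|\cdot|_{0,T}$-norm at most $C/N$ for every value of $Z^i$. Together with \eqref{eq:hsum}, this gives $\||\bar u^i|_{0,T}\|_\psi^2\lesssim k/N^2$. Now \eqref{eq:condM} follows from \eqref{eq:Mink} and the BDG inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Lp}(ii)}\label{sec:low}
The second inequality in \eqref{eq:two} is Pinsker's, and the third is Theorem \ref{thm:ent}. It remains to prove the first. Norms in this subsection are taken under $\bQ$, and $N$ is large.

We use the Hoeffding decomposition of the densities, whose components also serve as correlation functions in \cite{DJ}. The $\rho^k_T$ are symmetric and consistent in $k$. Hence there are symmetric functions $g_n$ on $\cC^n$, centered in each variable and depending on $N$ but not on $k$, such that
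\begin{equation}\label{eq:Hoeff}
\rho^k_T=1+\sum_{\emptyset\ne S\subset\{1,\dots,k\}}g_{|S|}\big((Z^i)_{i\in S}\big),\qquad\|\rho^k_T-1\|_2^2=\sum_{n=1}^k\binom kn\|g_n\|_2^2.
\end{equation}
Taking $k=\lfloor c_0N/4\rfloor$ and $p=2$ in \eqref{eq:Lp} gives $\|g_3\|_2\lesssim N^{-3/2}$.

\emph{Step 1: a lower bound on $g_2$.} Let $\sigma^2=\E_\bQ|h^{12}|_{0,T}^2$, and recall that $\mu_t$ is equivalent to Lebesgue measure. If $\sigma=0$, then for a.e.\ $t$ we have $K(t,z-z')=(K*\mu)(t,z)$ for Lebesgue-a.e.\ $(z,z')$, so $K$ is trivial. Hence $\sigma>0$.

The kernel $\Xi$ in \eqref{eq:A} lies in every $L^p(\bP^{\otimes2})$, $p<\infty$, by \eqref{eq:hpsi} and the BDG inequality. It is centered in the first variable because it is a stochastic integral. It is centered in the second by \eqref{eq:hpsi} and the stochastic Fubini theorem. So \eqref{eq:Hoeff} gives
\[
|\E^N\Xi(Z^1,Z^2)|=|\E_\bQ[(\Xi g_2)(Z^1,Z^2)]|\lesssim\|g_2\|_2.
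\]
On the other hand, $W^1$ has drift $\Delta^1$ under $\bP^N$, so
\[
\E^N\Xi(Z^1,Z^2)=\E^N(h^{12},\Delta^1)=\frac1N\E^N(h^{12},h^{11}+h^{12})+\frac{N-2}N\E^N(h^{12},h^{13}).
\]
We have $\E_\bQ(h^{12},h^{11}+h^{12})=\sigma^2$. By \eqref{eq:Lp} with $k=2$, the first expectation on the right is therefore $\sigma^2+O(1/N)$. The variable $(h^{12},h^{13})$ is centered in $Z^2$ and in $Z^3$. Only $S=\{2,3\}$ and $S=\{1,2,3\}$ in \eqref{eq:Hoeff} contribute to its $\bP^N$-expectation, which is thus $O(\|g_2\|_2+\|g_3\|_2)$. Altogether,
\[
\sigma^2/N\lesssim\|g_2\|_2+N^{-3/2},
\]
and so $\|g_2\|_2\ge c/N$ for large $N$.

\emph{Step 2: from $L^2$ to $L^1$.} By Step 1 and \eqref{eq:Hoeff}, $\|\rho^k_T-1\|_2\ge ck/N$ for $k\ge2$. Let $k_*=\lfloor c_0N/16\rfloor$. For $2\le k\le k_*$, H\"older's inequality and \eqref{eq:Lp} with $p=4$ give
\[
\|\bP^{N,k}-\bP^{\otimes k}\|_\var=\|\rho^k_T-1\|_1\ge\frac{\|\rho^k_T-1\|_2^3}{\|\rho^k_T-1\|_4^2}\ge c\,\frac kN.
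\]
The left-hand side is non-decreasing in $k$. For $k>k_*$ it is therefore at least $ck_*/N\ge c'\ge c'k/N$. \qed

\section{Normal Approximation for Fluctuations}\label{sec:BE}

We first invert the operator that determines the covariance. We then derive an approximate Gaussian integration by parts formula from Lemma \ref{lem:cav}, and conclude by smoothing.

\subsection{The covariance operator}
Write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\bP)$, and let $\cX=L^2_0(\bP)\cap\bigcap_{p<\infty}L^p(\bP)$. For $f\in L^2_0(\bP)$ put $h^f_t(z)=\E_\bP[h_t(z,Z_t)f(Z)]$. By the stochastic Fubini theorem and \eqref{eq:hpsi},
\begin{equation}\label{eq:hf}
\cA f(Z)=\int_0^Th^f_t(Z_t)\cdot\dif W_t,\qquad\sup_{\omega\in\cC}|h^f(\omega)|_{0,T}\lesssim\|f\|_{L^2(\bP)}.
\end{equation}

\begin{lemma}\label{lem:A}
The operators $I-\cA$, $I-\cA^*$ and $\cG:=(I-\cA^*)(I-\cA)$ are invertible on $L^2_0(\bP)$, and each is a bijection of $\cX$.
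\end{lemma}

\begin{proof}
By the properties of $\Xi$ noted in Section \ref{sec:low}, $\cA$ and $\cA^*$ are Hilbert--Schmidt and map $L^2_0(\bP)$ into $\cX$. Suppose $f=\cA f$, and let $f_t=\E_\bP[f|Z_{[0,t]}]$. In the definition of $h^f_t$ we may replace $f$ by $f_t$. Then \eqref{eq:hf} and the Cauchy--Schwarz inequality give
\[
\E_\bP f_t^2=\int_0^t\E_\bP|h^f_s(Z_s)|^2\dif s\le\int_0^t\E_\bQ|h^{12}_s|^2\;\E_\bP f_s^2\,\dif s.
\]
Since $s\mapsto\E_\bQ|h^{12}_s|^2$ is integrable, Gr\"onwall's inequality gives $f=0$. By the Fredholm alternative, $I-\cA$ and its adjoint are invertible. Finally, if $(I-\cA)f\in\cX$, then $f=(I-\cA)f+\cA f\in\cX$, and likewise for $\cA^*$.
\end{proof}

Thus $\Sigma$ is the Gram matrix of $\varphi_1,\dots,\varphi_m$ for the inner product $\langle\cG^{-1}\cdot,\cdot\rangle$ on $L^2_0(\bP)$. Choose a basis of their span that is orthonormal for this inner product. Its elements are bounded, and $\varphi$ is $\bP$-a.s.\ a linear image of it. Since $\bP^N\ll\bQ$ and linear preimages of convex sets are convex, it suffices to prove Theorem \ref{thm:BE} for this basis. From now on we assume
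\begin{equation}\label{eq:norm}
\langle\cG^{-1}\varphi_a,\varphi_b\rangle=\delta_{ab}.
\end{equation}

\subsection{An approximate Stein identity}
Let $N\ge4/c_0$. We use Lemma \ref{lem:cav} with $k=1$ and $p=2$, and write $\bR=\bR^1$, $\E'=\E_\bR$, $D=D_T$ and $M=M_T$. Thus
\begin{equation}\label{eq:D1}
\|D-1\|_{L^4(\bR)}\lesssim N^{-1/2},\qquad\|D-1-M\|_{L^2(\bR)}\lesssim N^{-1}.
\end{equation}
Set
\[
S(f)=\frac1{\sqrt N}\sum_{i=1}^Nf(Z^i),\qquad S'(f)=\frac1{\sqrt N}\sum_{i=2}^Nf(Z^i),\qquad Y=S(\varphi),\qquad Y'=S'(\varphi).
\]
Under $\bR$, the difference $\zeta=Y-Y'=N^{-1/2}\varphi(Z^1)$ is centered and independent of $Z^2,\dots,Z^N$, and $|\zeta|\lesssim N^{-1/2}$. For martingale differences $\xi_j$ and $p\ge2$, Burkholder's inequality gives
\begin{equation}\label{eq:Burk}
\Big\|\sum_j\xi_j\Big\|_p^2\le C_p\sum_j\|\xi_j\|_p^2.
\end{equation}
By this and \eqref{eq:transfer}, $S(f)$ and $S'(f)$ are bounded in every $L^p(\bR)$, uniformly in $N$, for each $f\in\cX$.

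\begin{lemma}\label{lem:lin}
For each $f\in\cX$ there is a constant $C_f$ such that
\[
\Big\|\sqrt N\,\E'[f(Z^1)M\,|\,Z^2,\dots,Z^N]-S'(f-\cG f)\Big\|_{L^1(\bR)}\le C_fN^{-1/2}.
\]
\end{lemma}

\begin{proof}
Writing out \eqref{eq:M} for $k=1$ gives
\[
M=\frac1N\int_0^Th^{11}\cdot\dif W^1+\frac1N\sum_{j\ge2}\big(\Xi(Z^1,Z^j)+\Xi(Z^j,Z^1)\big)-\frac1{N^2}\sum_{j,l\ge2}(h^{j1},h^{jl}).
\]
Multiply by $\sqrt Nf(Z^1)$ and integrate $Z^1$ against $\bP$. The result is
\[
O(N^{-1/2})+S'(\cA^*f+\cA f)-N^{-3/2}\sum_{j,l\ge2}\Phi(Z^j,Z^l),
\]
where $\Phi(\omega,\omega')=(h^f(\omega),h(\omega,\omega'))$. By \eqref{eq:hpsi} and \eqref{eq:hf}, $\Phi(Z^j,Z^l)$ has all moments under $\bQ$, also when $j=l$. The kernel $\Phi$ is centered in $\omega'$, and It\^o's isometry gives
\[
\int\Phi(\omega,\omega')\bP(\dif\omega)=\int\cA f(\omega)\,\Xi(\omega,\omega')\bP(\dif\omega)=\cA^*\cA f(\omega').
\]
So $\Phi_0(\omega,\omega')=\Phi(\omega,\omega')-\cA^*\cA f(\omega')$ is centered in each variable, and
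\[
N^{-3/2}\sum_{j,l\ge2}\Phi(Z^j,Z^l)=\frac{N-1}NS'(\cA^*\cA f)+N^{-3/2}\sum_{j,l\ge2}\Phi_0(Z^j,Z^l).
\]
The last sum is $O(N)$ in every $L^p(\bQ)$. For the diagonal this is the triangle inequality. For each of the parts $j<l$ and $j>l$, apply \eqref{eq:Burk} first in the larger index and then, conditionally, in the smaller one. By \eqref{eq:transfer}, the sum is also $O(N)$ in $L^1(\bR)$. Since $I-\cG=\cA+\cA^*-\cA^*\cA$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:Stein}
For $g\in C_b^2(\R^m)$ let
\[
\cR(g)=\frac1{\sqrt N}\Big(\|g\|_\infty+\|\nabla g(Y')\|_{L^2(\bR)}+\sup_{y\in\R^m}\big|\E'\nabla^2g(Y'+y)\big|\Big)+\frac1N\|\nabla^2g\|_\infty.
\]
Then $|\E^N[Y_ag(Y)-\partial_ag(Y)]|\le C\cR(g)$ for $1\le a\le m$, with $C$ independent of $g$ and $N$.
\end{lemma}

\begin{proof}
Write $\approx$ for equality up to an error of at most $C\cR(g)$. Let $f=\cG^{-1}\varphi_a$ and $\tilde f=f-\cG f=f-\varphi_a$, both of which lie in $\cX$. By exchangeability,
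\[
\E^N[S(f)g(Y)]=\sqrt N\,\E'[f(Z^1)Dg(Y)]=I_1+I_2,
\]
where
\[
I_1=\sqrt N\,\E'[f(Z^1)Dg(Y')],\qquad I_2=\int_0^1\E'\big[f(Z^1)D\,\varphi(Z^1)\cdot\nabla g(Y'+s\zeta)\big]\dif s.
\]

In $I_1$ write $D=1+M+(D-1-M)$. The constant term contributes nothing, because $f(Z^1)$ is centered and independent of $Y'$. We obtain
\[
I_1\approx\E'[S'(\tilde f)g(Y')]\approx\E'[S'(\tilde f)g(Y)]\approx\E^N[S(\tilde f)g(Y)].
\]
The first step uses \eqref{eq:D1} and Lemma \ref{lem:lin}. The second is Taylor's formula: the linear term $\E'[S'(\tilde f)\nabla g(Y')\cdot\zeta]$ vanishes, and the remainder is $O(N^{-1}\|\nabla^2g\|_\infty)$. The third uses $\|DS(\tilde f)-S'(\tilde f)\|_{L^1(\bR)}\lesssim N^{-1/2}$.

For $I_2$, we claim that for fixed $\chi\in L^4(\bP)$, uniformly in $s\in[0,1]$,
\begin{equation}\label{eq:chi}
\E'[\chi(Z^1)D\,\nabla g(Y'+s\zeta)]\approx\E_\bP[\chi]\;\E'\nabla g(Y').
\end{equation}
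To see this, multiply out
\[
D=1+(D-1),\qquad\nabla g(Y'+s\zeta)=\nabla g(Y')+J,\qquad J=\int_0^s\nabla^2g(Y'+r\zeta)\zeta\,\dif r.
\]
The product $1\cdot\nabla g(Y')$ gives the right-hand side of \eqref{eq:chi}. By \eqref{eq:D1}, the product $(D-1)\nabla g(Y')$ contributes $O(N^{-1/2}\|\nabla g(Y')\|_{L^2(\bR)})$, and $(D-1)J$ contributes $O(N^{-1}\|\nabla^2g\|_\infty)$. Conditioning on $Z^1$ shows that $1\cdot J$ contributes $O(N^{-1/2}\sup_y|\E'\nabla^2g(Y'+y)|)$. This proves \eqref{eq:chi}.

Apply \eqref{eq:chi} first with $\chi=f\varphi_b$, for which $\E_\bP\chi=\delta_{ab}$ by \eqref{eq:norm}, and then with $\chi=1$ and $s=1$. This gives
\[
I_2\approx\E'\partial_ag(Y')\approx\E^N\partial_ag(Y).
\]
Since $S(f)-S(\tilde f)=Y_a$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:BE}}
We follow the smoothing scheme of G\"otze \cite{Go}. The mean-square treatment of second derivatives is taken from Schulte and Yukich \cite{SY}.

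Let $G$ have the standard Gaussian law $\gamma$ on $\R^m$. For a convex Borel set $B$ and $\tau>0$, put
\[
F_\tau(y)=\E\,\mathbf 1_B\big(\e^{-\tau}y+\sqrt{1-\e^{-2\tau}}\,G\big).
\]
We use two classical facts; see \cite{Go} and \cite[Section 2]{SY}. First, the $r$-neighborhood of $\partial B$ has $\gamma$-measure at most $C_mr$. Second, for every random vector $U$ and every $\eps\in(0,\frac12]$,
\begin{equation}\label{eq:smooth}
\sup_B|\mathbb P(U\in B)-\gamma(B)|\le C_m\Big(\eps+\sup_B|\E F_{\eps^2}(U)-\gamma(B)|\Big),
\end{equation}
where the suprema run over convex Borel sets.

Let $\fd$ be the left-hand side of \eqref{eq:smooth} for $Y$ under $\bP^N$, and let $\fd'$ be the same quantity for $Y'$ under $\bR$. We have $\|\bP^N-\bR\|_\var\lesssim N^{-1/2}$ and $|Y-Y'|\lesssim N^{-1/2}$. Inner and outer parallel sets of a convex set are convex, so the first fact gives
\begin{equation}\label{eq:dd}
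\fd'\le\fd+CN^{-1/2}.
\end{equation}

Fix $B$ and let $F=\int_{\eps^2}^\infty(F_\tau-\gamma(B))\dif\tau$. Since $F_\tau$ is the Ornstein--Uhlenbeck evolution of $\mathbf 1_B$,
\begin{equation}\label{eq:SE}
\sum_{a=1}^m\big(y_a\partial_aF(y)-\partial_a^2F(y)\big)=F_{\eps^2}(y)-\gamma(B).
\end{equation}
For a multi-index $\alpha\ne0$ with Hermite polynomial $\mathrm{He}_\alpha$, Gaussian integration by parts gives
\[
\partial^\alpha F(y)=\int_{\eps^2}^\infty(\e^{2\tau}-1)^{-|\alpha|/2}\int\mathbf 1_B\big(\e^{-\tau}y+\sqrt{1-\e^{-2\tau}}\,x\big)\mathrm{He}_\alpha(x)\,\gamma(\dif x)\,\dif\tau.
\]
Thus $\partial^\alpha F$ is an integral of indicators of convex sets against a signed measure. The total variation of that measure is $O(1)$, $O(|\log\eps|)$ and $O(1/\eps)$ for $|\alpha|=1,2,3$ respectively. This has three consequences.

\begin{enumerate}[(a)]
\item $\|\nabla F\|_\infty\lesssim1$ and $\|\nabla^3F\|_\infty\lesssim1/\eps$.
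\item $\sup_y|\E'\nabla^3F(Y'+y)|\lesssim1+\fd'/\eps$. Indeed, replacing $Y'$ by $G$ costs $O(\fd'/\eps)$. Moreover, $\E F_\tau(G+y)=\gamma(B-\e^{-\tau}y)$ has third derivatives in $y$ bounded by $C\e^{-3\tau}$.
\item $\|\nabla^2F(Y')\|_{L^2(\bR)}\lesssim1+\fd'/\eps$. Indeed, the intersection of two convex sets is convex, so
\[
\E'|\nabla^2F(Y')|^2\le\E|\nabla^2F(G)|^2+C\fd'|\log\eps|^2,
\]
and $|\log\eps|^2\lesssim1/\eps$. If $F^{(n)}$ denotes the Hermite component of $F$ of degree $n$, then \eqref{eq:SE} gives
\[
\E|\nabla^2F(G)|^2=\sum_nn(n-1)\|F^{(n)}\|_{L^2(\gamma)}^2\le\|F_{\eps^2}-\gamma(B)\|_{L^2(\gamma)}^2\le1.
\]
\end{enumerate}

Hence $\cR(\partial_aF)\lesssim N^{-1/2}(1+\fd'/\eps)+N^{-1}/\eps$, uniformly in $B$. Evaluate \eqref{eq:SE} at $Y$ and apply Lemma \ref{lem:Stein} with $g=\partial_aF$. With \eqref{eq:smooth} and \eqref{eq:dd}, this yields
\[
\fd\le C_1\Big(\eps+\frac1{\sqrt N}+\frac{\fd}{\eps\sqrt N}+\frac1{\eps N}\Big),
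\]
where $C_1$ is independent of $N$ and $\eps$. Take $\eps=2C_1N^{-1/2}$, which is at most $\frac12$ for large $N$. The term containing $\fd$ on the right then equals $\fd/2$, and we conclude that $\fd\lesssim N^{-1/2}$. The finitely many remaining values of $N$ are covered by enlarging the constant. \qed

\end{document}
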